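# An exact localization threshold and a stable half-localized phase in Hatano–Nelson chains that cannot be decoupled

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two cross-coupled quasiperiodic Hatano–Nelson (QHN) chains can have an intermediate phase in which half of the states are localized. The existing derivation requires the cross-hoppings to be tuned so that the ladder splits into independent chains. We remove this requirement and treat any number of chains, with rightward and leftward hopping matrices $T_R$ and $T_L$ that need not commute. Wherever the second Lyapunov exponent is negative, we prove that every eigenstate is extended below, and localized above, the potential strength $V_{c1}=2\min|\operatorname{spec}T_R|$. This value depends neither on the energy nor on $T_L$. On open sets of couplings, one of which we give explicitly, the number of localized states of a ladder with $N$ cells jumps from $0$ to exactly $N$ at $V_{c1}$. For $M$ chains the localized fraction has stable plateaus at $k/M$. We also show that the upper critical potential does depend on $T_L$, and we give an exact example in which the localized energies leave the spectrum when the ring is opened.

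## I. Introduction

Random disorder can localize the eigenstates of a lattice [1]. A quasiperiodic potential does so in one dimension only above a finite strength, which gives the delocalization-localization (DL) transition of the Aubry–André–Harper (AAH) chain [2]. Asymmetric hopping, introduced by Hatano and Nelson [3], competes with localization. In a single QHN chain it places the transition at twice the larger hopping amplitude [4,5].

Coupled chains allow localized and extended states to coexist. Rossignolo and Dell'Anna showed this for Hermitian chains [6]. Samanta, Chakrabarty and Datta [7] considered a QHN ladder with six hopping amplitudes and found two critical potentials, with half of the states localized between them. Their derivation imposes two equalities, under which the ladder is a direct sum of two chains. It does not say whether the critical values or the fraction $1/2$ survive once the sectors mix. In Hermitian ladders, such mixing can turn overlapping localized and extended states into critical ones [8].

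Exact mobility edges have since been found for specially structured non-Hermitian models [9,10]. For a chain with non-commuting hopping matrices, critical potentials were extracted numerically in Ref. [11]. References [12,13] classify states by the signs of the Lyapunov exponents, and Ref. [13] finds numerically that localized states can lie inside a loop of extended ones. We are not aware of an exact threshold or an exact state count on an open set of non-commuting couplings. Both are proved here.

We use the complexified-phase method of Herman [14] and Avila [15], in the form developed by Avila, Jitomirskaya and Sadel [16]. The idea of limiting resonances by the degree of a trigonometric polynomial is taken from Jitomirskaya [17]. Counting eigenvalues through logarithmic potentials follows Goldsheid and Khoruzhenko [18].

Section II sets up the model and the tools. Section III derives the exact threshold. Section IV counts the states and discusses the upper transition and open boundaries. Section V comments on experiments, and Sec. VI concludes.

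## II. Model and methods

### A. The coupled QHN chains

For $M$ chains, the amplitudes $\psi_n\in\mathbb C^M$ in cell $n$ satisfy

$$
E\psi_n=(H\psi)_n=T_L\psi_{n+1}+T_R\psi_{n-1}+(T_0+V_n)\psi_n ,\qquad V_n=V\cos2\pi\theta_n . \tag{1}
$$

Here $V>0$, and $T_L,T_R,T_0$ are constant complex matrices. We impose periodic boundary conditions (PBC) on $N=F_j$ cells, where $F_j$ is a Fibonacci number. The phases are $\theta_n=\theta+n\alpha_N$, with $\alpha_N=F_{j-1}/F_j\to\alpha=(\sqrt5-1)/2$.

The ladder of Ref. [7], with sublattices $A$ and $B$, has $M=2$, $T_0=0$ and

$$
T_L=\begin{pmatrix}t_L&w_L\\u_L&t_L\end{pmatrix},\qquad T_R=\begin{pmatrix}t_R&u_R\\w_R&t_R\end{pmatrix}. \tag{2}
$$

It was solved there for $u_L=w_L$ and $u_R=w_R$. In general $[T_L,T_R]=(w_Lw_R-u_Lu_R)\sigma_z$, so no change of basis within the cell separates the chains.

Let $b_1,\dots,b_M$ be the eigenvalues of $T_R$ in order of increasing modulus, and define

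$$
V_{c1}=2|b_1| .\qquad\text{For the ladder,}\quad V_{c1}=2\min_\pm\big|t_R\pm\sqrt{u_Rw_R}\big| . \tag{3}
$$

The conclusions of all lemmas and theorems concern couplings with $\det T_R\ne0$. They hold for every $\theta$ and all sufficiently large $N$. The positive constants $C,c$ do not depend on $N$, $\theta$ or the eigenstate. Reflecting the lattice exchanges the roles of $T_L$ and $T_R$.

### B. The DL transition and the IPR

For a normalized right eigenvector, the inverse participation ratio is $\mathrm{IPR}=\sum_{n,x}|\psi_{n,x}|^4$. Put $\Psi_n=(\psi_n,\psi_{n+1})$.

- The state is **extended** if $c/N\le|\Psi_n|^2\le C/N$ for every $n$. Then $\mathrm{IPR}\le C/N$.
- The state is **localized** if there is a set $S$ of at most $C\ln^2N$ cells outside which $|\Psi_n|\le C\min\big(N^{-2},e^{-c\,\mathrm{dist}(n,S)}\big)$. Then $\mathrm{IPR}\ge c/\ln^2N$ by the Cauchy–Schwarz inequality.

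The fractal dimension $-\ln\mathrm{IPR}/\ln N$ tends to $1$ in the first case and to $0$ in the second. We count states by algebraic multiplicity. An eigenvalue counts as localized or extended only if all its eigenvectors are of that kind.

### C. Lyapunov exponents

Equation (1) reads $\Psi_{n-1}=B(\theta_n)\Psi_n$, with

$$
B(\theta)=\begin{pmatrix}T_R^{-1}(E-T_0-V\cos2\pi\theta)&-T_R^{-1}T_L\\ I&0\end{pmatrix}. \tag{4}
$$

Let $B_r(\theta)=B(\theta-(r-1)\alpha)\cdots B(\theta)$, and let $\wedge^k$ denote the $k$th exterior power. The Lyapunov exponents $\gamma_1\ge\dots\ge\gamma_{2M}\ge-\infty$ are defined by

$$
L_k=\gamma_1+\dots+\gamma_k=\inf_r\frac1r\int_0^1\ln\|\wedge^kB_r(\theta)\|\,d\theta . \tag{5}
$$

They are evaluated at the irrational frequency unless stated otherwise.

We call $B$ *$k$-dominated* if there is a continuous invariant splitting $W_k^+(\theta)\oplus W_k^-(\theta)$, with $\dim W_k^+=k$, such that some fixed iterate stretches every unit vector of $W_k^+$ more than every unit vector of $W_k^-$.

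We use three published facts about analytic one-frequency matrix products. None of them requires invertibility.

**(F1)** $L_k$ is jointly continuous in the matrix function and the frequency at every irrational frequency [16, Theorem 1.5]. If $\Lambda>L_k$, then $\|\wedge^kB_r(\theta)\|\le Ce^{r\Lambda}$ for all $r$ and $\theta$ [19]. By submultiplicativity, this bound is uniform under small changes of the matrix and the frequency.

**(F2)** A strictly invariant cone field implies domination. Domination persists under small changes of the matrix and the frequency. The bundles $W_k^\pm$ are holomorphic in a strip around real $\theta$ and vary continuously under such changes [16, Secs. 3 and 6]. Also, $B$ is $k$-dominated exactly when $\wedge^kB$ is $1$-dominated.

**(F3)** Replace $\theta$ by $\theta+iy$. Then $L_k(y)$ is convex. If $\gamma_k>\gamma_{k+1}$ at $y=0$, then $L_k(y)$ is affine on a short interval on each side of $0$, with slopes in $2\pi\mathbb Z$. The two slopes agree exactly when $B$ is $k$-dominated [16, Theorems 1.2 and 1.3 and the discussion after them].

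Set $\gamma_0=+\infty$ and $\gamma_{2M+1}=-\infty$. By convention, $0$-domination is automatic and $2M$-domination means invertibility. We distinguish three types of energy.

- **Type L:** $\gamma_k>0>\gamma_{k+1}$ for some $k$.
- **Type G:** the energy is of type L, and $B$ is $k$-dominated for that $k$.
- **Type X:** for some $k$, we have $\gamma_{k-1}>0>\gamma_{k+1}$, and $B$ is both $(k-1)$- and $k$-dominated.

These are open conditions. At an energy of type G, the uniform bound of Ref. [19] shows that $W_k^+$ is uniformly expanded and $W_k^-$ is uniformly contracted. This persists at nearby energies and at frequency $\alpha_N$, and it excludes periodic solutions. Hence large rings have no eigenvalues near an energy of type G.

## III. Analytical treatment of the localization transition

### A. Criteria for individual eigenstates

**Lemma 1.** *An energy of type L has a neighborhood in which every eigenstate is localized.*

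*Proof.* If $k=0$ or $k=2M$, the energy is of type G. So let $1\le k<2M$.

*Step 1: a matrix inequality.* For square matrices $P,Q$ and a vector $v$,

$$
\|\wedge^k(QP)\|\,|Pv|\le C\Big(\|\wedge^kQ\|\,\|\wedge^{k+1}P\|\,|v|+\|\wedge^{k-1}Q\|\,\|\wedge^kP\|\,|QPv|\Big). \tag{6}
$$

To see this, let rows $I$ and columns $J$ give the largest $k\times k$ minor of $QP$. Write $Q_I$ for those rows of $Q$ and $e_J$ for the corresponding coordinate columns. For any index $i$, the Cauchy–Binet formula gives

$$
\left|\det\left[\begin{pmatrix}Q_I\\e_i^T\end{pmatrix}P\,\big(e_J,\;v\big)\right]\right|\le\|\wedge^kQ\|\,\|\wedge^{k+1}P\|\,|v| .
$$

Expand along the last column. The entry $(Pv)_i$ multiplies the chosen minor. Every other entry is a component of $QPv$, and its cofactor is at most $\|\wedge^{k-1}Q\|\,\|\wedge^kP\|$ in modulus. This proves Eq. (6).

*Step 2: there are few resonant cells.* Let $\Lambda=L_k$ at the given energy. Choose $g>0$ with $L_{k\pm1}<\Lambda-g$, and put $\varepsilon=g/20$. By (F1), at nearby energies and at frequency $\alpha_N$,

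$$
\|\wedge^kB_r\|\le Ce^{r(\Lambda+\varepsilon)},\qquad\|\wedge^{k\pm1}B_r\|\le Ce^{r(\Lambda-g)},\qquad L_k\ge\Lambda-\varepsilon . \tag{7}
$$

Let $K$ be the least Fibonacci number with $\varepsilon K\ge16k\ln2N$. Let $f(\theta)$ be the squared Hilbert–Schmidt norm of $\wedge^kB_{4K}(\theta)$. It is a trigonometric polynomial of degree at most $8kK$, and $\int\ln f\ge8K(\Lambda-\varepsilon)$ by Eq. (5). Factoring it, and reflecting the roots outside the unit circle, gives

$$
\ln f(\theta)=\text{const}+\sum_\zeta\ln|e^{2\pi i\theta}-\zeta| ,
$$

with at most $16kK$ points $\zeta$, all in the closed unit disc.

Call a cell $m$ resonant if $|e^{2\pi i\theta_m}-\zeta|<1/N$ for some $\zeta$. The $N$ points $e^{2\pi i\theta_m}$ are at least $4/N$ apart, so at most $16kK$ cells are resonant.

The function $\ln\max(|e^{2\pi i\theta}-\zeta|,1/N)$ has total variation at most $2\ln2N$. Since $\alpha_N$ lies within $K^{-2}$ of a reduced fraction with denominator $K$, the Denjoy–Koksma inequality [20] applies. It says that the sum of this function over $K$ consecutive phases differs from $K$ times its integral by at most its variation. The truncation can only increase the integral, and it changes nothing at non-resonant cells.

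The average of $\ln f$ over $K$ consecutive non-resonant cells is therefore at least $\int\ln f-32k\ln2N\ge8K\Lambda-10\varepsilon K$. One of these cells satisfies

$$
\|\wedge^kB_{4K}(\theta_m)\|\ge c\,e^{4K\Lambda-5\varepsilon K}. \tag{8}
$$

*Step 3: decay.* Let $S$ consist of the cells $n$ for which $[n+2K,n+3K)$ contains a resonant cell. Then $|S|\le16kK^2\le C\ln^2N$.

For $n\notin S$, choose $m$ in this interval satisfying Eq. (8). Write $B_{4K}(\theta_m)=QP$, where $P$ carries $\Psi_m$ to $\Psi_n$. Both factors have length between $K$ and $3K$. Equations (6)–(8) give, for large $N$,

$$
|\Psi_n|\le Ce^{(9\varepsilon-g)K}\max_{|n'-n|\le3K}|\Psi_{n'}|\le e^{-gK/2}\max_{|n'-n|\le3K}|\Psi_{n'}| .
$$

One application gives $|\Psi_n|\le CN^{-2}$. Iterating until $S$ is reached gives $|\Psi_n|\le Ce^{-g\,\mathrm{dist}(n,S)/6}$. ∎

**Lemma 2.** *An energy of type X has a neighborhood in which every eigenstate is extended.*

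*Proof.* The two dominations give an invariant splitting $W_{k-1}^+\oplus W^0\oplus W_k^-$, where $W^0=W_k^+\cap W_{k-1}^-$ is a line. The first summand is uniformly expanded and the last is uniformly contracted. This persists at nearby energies and at frequency $\alpha_N$. A periodic solution must therefore have $\Psi_n\in W^0(\theta_n)$.

Let $h(\theta)$ be the logarithm of the stretching factor of $B(\theta)$ on $W^0(\theta)$. By (F2) its derivatives are uniformly bounded, so its Fourier coefficients obey $|\hat h_r|\le C|r|^{-3}$ for $r\neq0$.

For Fibonacci approximants, $\mathrm{dist}(r\alpha_N,\mathbb Z)\ge c/|r|$ whenever $N\nmid r$. Hence

$$
\chi(\theta)=\sum_{N\nmid r}\frac{\hat h_r\,e^{2\pi ir\theta}}{1-e^{-2\pi ir\alpha_N}}
$$

is bounded uniformly in $N$. The omitted harmonics take a constant value $h_0$ along the ring, so

$$
\ln|\Psi_{n-1}|-\ln|\Psi_n|=h(\theta_n)=h_0+\chi(\theta_n)-\chi(\theta_{n-1}).
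$$

Summing around the ring gives $h_0=0$. Thus $|\Psi_n|$ is a constant multiple of $e^{-\chi(\theta_n)}$, and the state is extended. ∎

### B. The exact critical potential

Define the open set

$$
\Omega=\{E:\gamma_2(E)<0\}.
$$

It depends on the couplings and on $V$. For two decoupled chains that both favor rightward hopping, it is the region enclosed by the spectral loops. The next theorem makes no smallness or commutativity assumption.

**Theorem 1.** *Let $T_L$ and $T_0$ be arbitrary, and let $\mathcal K\subset\Omega$ be compact.*

*(i) If $V<V_{c1}$, every eigenstate with energy in $\mathcal K$ is extended.*

*(ii) If $V>V_{c1}$, every eigenstate with energy in $\mathcal K$ is localized. At every $E\in\mathcal K$ that is a limit of eigenvalues as $N\to\infty$,*

$$
\gamma_1(E)=\ln(V/V_{c1}). \tag{9}
$$

*Proof.* As $y\to\pm\infty$,

$$
e^{-2\pi|y|}B(\theta+iy)\to-\frac V2e^{\mp2\pi i\theta}\begin{pmatrix}T_R^{-1}&0\\0&0\end{pmatrix}.
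$$

The top exponent of the limit is $\ln(V/2|b_1|)$. By (F1),

$$
\gamma_1(y)=2\pi|y|+\ln(V/V_{c1})+o(1).
$$

A convex function lies above its asymptotes, so

$$
\gamma_1(E)\ge\ln(V/V_{c1})\quad\text{for every }E . \tag{10}
$$

Convexity also confines all slopes of $\gamma_1(y)$ to $[-2\pi,2\pi]$.

Suppose that $\gamma_1>\gamma_2$. By (F3), the one-sided slopes at $y=0$ belong to $\{-2\pi,0,2\pi\}$. If the right slope is $2\pi$, or the left slope is $-2\pi$, then $\gamma_1(y)$ equals its asymptote on that half-line and Eq. (10) is an equality. Otherwise both slopes vanish, and $B$ is $1$-dominated. Thus

$$
\gamma_1>\gamma_2\ \text{ and }\ \gamma_1>\ln(V/V_{c1})\quad\Longrightarrow\quad B\text{ is $1$-dominated}. \tag{11}
$$

Let $E\in\Omega$ and $V<V_{c1}$. If $\gamma_1<0$, then $E$ is of type G. If $\gamma_1\ge0$, Eq. (11) shows that $E$ is of type X with $k=1$. Lemma 2 and a finite cover of $\mathcal K$ give (i).

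If $V>V_{c1}$, Eq. (10) gives $\gamma_1>0>\gamma_2$, so Lemma 1 applies. Wherever Eq. (9) fails, Eq. (11) makes $E$ of type G, so it is not a limit of eigenvalues. ∎

The Lyapunov length $1/\gamma_1$ is thus the same for all these localized states, and it diverges as $(V-V_{c1})^{-1}$.

## IV. Results and discussion

### A. Stability of the intermediate phase

We now count the states. We call a parameter point a *reference point* if $T_0=0$ and, in some basis,

$$
T_L=\mathrm{diag}(a_j),\qquad T_R=\mathrm{diag}(b_j),\qquad a_jb_j\ge0 .
$$

In Ref. [7] the pairs $(a_j,b_j)$ are $(t_L\mp u_L,\ t_R\mp u_R)$. Neighborhoods of a reference point are always taken in the full space of $(T_L,T_R,T_0,V)$.

To allow reference points with $\det T_R=0$, put

$$
D_k=(\det T_R)\wedge^kB,\qquad 0\le k\le2M .
$$

By Jacobi's identity for the minors of an inverse, $D_k$ is polynomial in the couplings. Let $d_k$ be its top exponent, so that $d_k=L_k+\ln|\det T_R|$ for invertible $T_R$. At singular $T_R$ we read $\gamma_k\gtrless0$ as $d_k\gtrless d_{k-1}$, and $k$-domination as $1$-domination of $D_k$. The three types remain open conditions by (F1) and (F2).

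The determinant formula for periodic block tridiagonal matrices [21] is $\det(E-H)=\pm(\det T_R)^N\det(I-B_N)$. Expanding it gives a polynomial identity,

$$
\det(E-H)=\pm\sum_k(-1)^k\operatorname{tr}(D_k)_N . \tag{12}
$$

Suppose that, at some parameter point, one $d_k$ exceeds all the others and $D_k$ is $1$-dominated. Then $(D_k)_N$ has one eigenvalue of modulus $e^{N(d_k+o(1))}$. All other contributions to Eq. (12) are exponentially smaller. Hence

$$
N^{-1}\ln|\det(E-H)|\to\max_kd_k(E) \tag{13}
$$

as $N\to\infty$ and the parameters tend to that point, at any relative rate. The convergence is uniform in $\theta$ and locally uniform in $E$.

At a reference point, let $\lambda_j(E)$ be the top exponent of

$$
D^{(j)}_1=\begin{pmatrix}E-V\cos2\pi\theta&-a_j\\b_j&0\end{pmatrix}.
$$

Let $\Sigma_j\subset\mathbb R$ be the spectrum of the infinite AAH chain with hopping $\sqrt{a_jb_j}$. We use the following standard AAH results [22–24], which are elementary when $a_jb_j=0$.

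- The function $\lambda_j$ is continuous and is the logarithmic potential of a probability measure on $\Sigma_j$.
- On $\Sigma_j$ it equals $\ln\max(V/2,\sqrt{a_jb_j})$.
- Off $\Sigma_j$ it is larger, and $D_1^{(j)}$ is dominated.

Put $m_j=\max(|a_j|,|b_j|)$. Call chain $j$ *insulating* if $V>2m_j$, and then set $\Gamma_j=\Sigma_j$. Call it *conducting* if $V<2m_j$ and $|a_j|\ne|b_j|$, and then set $\Gamma_j=\{E:\lambda_j(E)=\ln m_j\}$.

In the conducting case $\Gamma_j$ is a compact analytic curve, possibly with several components, that avoids $\Sigma_j$. We call it a loop. It meets the real axis in finitely many points, because $\lambda_j$ is strictly concave on each component of $\mathbb R\setminus\Sigma_j$.

**Theorem 2.** *Consider a reference point with $k$ insulating and $M-k$ conducting chains.*

*(a) Suppose each loop is disjoint from every other $\Gamma_i$. Then, throughout a neighborhood, exactly $kN$ states are localized and the other $(M-k)N$ are extended.*

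*(b) Suppose only that the loops of different chains meet in finitely many points. Then for each $\eta>0$ there is a neighborhood in which at least $(k-\eta)N$ states are localized and at least $(M-k-\eta)N$ are extended.*

*Proof.* Set $D_0^{(j)}=b_j$ and $D_2^{(j)}=a_j$. At the reference point,

$$
D_i\simeq\bigoplus_{i_1+\dots+i_M=i}\ \bigotimes_jD^{(j)}_{i_j}.
$$

The exponent of a block is a sum with one term from each triple $(\ln|b_j|,\lambda_j,\ln|a_j|)$.

For an insulating chain, the middle term is always the unique largest, and its matrix is dominated off $\Gamma_j$. For a conducting chain, the largest term is unique off $\Gamma_j$, and exactly two adjacent terms tie on $\Gamma_j$. In both situations the leading terms of a conducting chain belong to dominated matrices or nonzero scalars.

Tensor products of such factors are $1$-dominated. By (F1), adding blocks with smaller exponents preserves this. We obtain three conclusions.

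1. An energy off all $\Gamma_j$ is of type G, and Eq. (13) holds with limit $\sum_j\max(\lambda_j,\ln m_j)$.
2. An energy off all loops is of type L.
3. An energy on one loop and on no other $\Gamma_i$ is of type X.

For (a), take bounded neighborhoods $U_l$ of the insulating sets and $U_e$ of the loops, with disjoint closures. By Eq. (13) and compactness, the spectrum lies in $U_l\cup U_e$ for all parameters in a small ball and all large $N$.

At the reference point, the same argument applied to each chain shows that $U_l$ contains exactly $kN$ eigenvalues. Eigenvalues move continuously, so this count holds throughout the ball. After shrinking the ball, every energy in $\overline{U_l}$ is still of type L, and every energy in $\overline{U_e}$ is still of type X or G. Lemmas 1 and 2 give (a).

For (b), let $\mu_j=(2\pi)^{-1}\Delta\max(\lambda_j,\ln m_j)$ and $\mu=\sum_j\mu_j$. Each $\mu_j$ is a probability measure on $\Gamma_j$. It has no atoms, because its potential is continuous.

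The measures $N^{-1}\sum_E\delta_E$, summed over eigenvalues, have uniformly bounded supports. By Eq. (13), their potentials converge to that of $\mu$ outside a set of zero area. They therefore converge weakly to $\mu$ as $N\to\infty$ and the parameters tend to the reference point.

The points where a loop meets another $\Gamma_i$ form a finite set $Z$, so $\mu(Z)=0$. Choose a bounded open set $U_l$ whose closure avoids the loops, with $\mu(U_l)>k-\eta$. Choose a bounded open set $U_e$ whose closure avoids $Z$ and the insulating sets, with $\mu(U_e)>M-k-\eta$. Weak convergence gives the required numbers of eigenvalues in these sets. The lemmas classify them as before. ∎

For the intermediate phase of the ladder there is only one loop, so the hypothesis of (b) is automatic. Non-reciprocity enters by moving the extended states onto a curve that meets the localized spectrum in at most finitely many points.

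### B. Sharpness of the first transition

**Theorem 3.** *Consider a reference point with $|a_1|<|b_1|=V/2$. Suppose that $\lambda_j<\ln|b_j|$ on $\Sigma_1$ for all $j\ge2$, and that the loops of these chains are mutually disjoint. Throughout a neighborhood, with $V_{c1}$ computed from the perturbed $T_R$:*

- *for $V<V_{c1}$, all $MN$ states are extended;*
- *for $V>V_{c1}$, exactly $N$ states are localized and all the others are extended.*

*Proof.* The hypothesis makes every chain $j\ge2$ conducting, with a loop that avoids $\Sigma_1$. The exponents of $B$ at the reference point are $\lambda_j-\ln|b_j|$ and $\ln|a_j|-\lambda_j$. On $\Sigma_1$ one of these vanishes and all the others are negative, so $\Sigma_1\subset\Omega$.

Choose a bounded neighborhood $U_l$ of $\Sigma_1$ whose closure lies in $\Omega$ and avoids the loops. With $\Gamma_1=\Sigma_1$, conclusions 1 and 3 of the previous proof still hold. Thus $U_l$ contains exactly $N$ eigenvalues for all nearby parameters, and all other states are extended. By (F1), $\overline{U_l}$ stays in $\Omega$. Theorem 1 then classifies these $N$ states. ∎

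A sufficient condition for $\lambda_j(E)<\ln|b_j|$ is

$$
|E|+V+|a_j|<|b_j| , \tag{14}
$$

since the leftward recursion of chain $j$ is then a contraction.

For example, keep the values $t_L=0.5$ and $t_R=1$ of Ref. [7], and take $u_L=w_L=0.48$, $u_R=w_R=0.9$ and $V=0.2$. Then $(a_1,b_1)=(0.02,0.1)$ and $(a_2,b_2)=(0.98,1.9)$. On $\Sigma_1$ we have $|E|\le0.3$, so Eq. (14) holds. When the six amplitudes are varied independently near these values, exactly half of the states localize at $2|t_R-\sqrt{u_Rw_R}|$.

Reference [7] singles out the point $u_{L,R}=w_{L,R}=t_{L,R}$, where $\Sigma_1=[-V,V]$. There, Eq. (14) shows that Theorem 2(a) applies for each $0<V<t_R-t_L$, provided $t_L\ge0$. The neighborhood depends on $V$.

At strong non-reciprocity we obtain the whole staircase of plateaus.

**Corollary.** *Let $T_R$ be any matrix with $0<|b_1|<\dots<|b_M|$. Let $\mathcal I\subset(0,\infty)$ be a compact set that avoids $2|b_2|,\dots,2|b_M|$. For all sufficiently small $T_L$ and $T_0$, and all $V\in\mathcal I$ other than $2|b_1|$, the localized fraction is exactly*

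$$
\phi_l=\frac{\#\{j:2|b_j|<V\}}M ,
$$

*and all remaining states are extended.*

*Proof.* Take $T_L=T_0=0$ as the reference point. Every $\lambda_j$ equals $\ln|(E+\sqrt{E^2-V^2})/2|$, with the branch of larger modulus. The loops are therefore distinct confocal ellipses around $[-V,V]$. Theorem 3 applies at $V=2|b_1|$, and Theorem 2(a) applies at every other point of $\mathcal I$. A finite cover of $\mathcal I$ completes the proof. ∎

### C. An explicit region of couplings

The neighborhoods above come from continuity. The next result replaces them by inequalities.

**Theorem 4.** *Let $M=2$ and $T_0=0$, and measure norms in a basis that diagonalizes $T_R$. Suppose that*

$$
9\|T_L\|\le\max\big(|b_1|,\,V/2\big)\le|b_2|/64 . \tag{15}
$$

*If $V<V_{c1}$, all $2N$ states are extended. If $V>V_{c1}$, exactly $N$ are localized and $N$ are extended. The localized energies satisfy $|E|\le|b_1|+V+\|T_L\|$.*

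*Proof.* Write $\beta=|b_1|$, $b=|b_2|$ and $m=\max(\beta,V/2)$. The $T_R$ term of $H$ is a normal matrix, with $N$ eigenvalues on each of the circles $|E|=\beta$ and $|E|=b$. The rest of $H$ has norm at most $V+\|T_L\|\le19m/9$.

Turning on this remainder continuously leaves $N$ eigenvalues in the disc $|E|\le\beta+V+\|T_L\|$. The other $N$ lie in the disjoint annulus $\big||E|-b\big|\le19m/9$.

Let $s=\sqrt{m/(9b)}$ and $\epsilon=E-V\cos2\pi\theta$. Conjugating $B$ by $\mathrm{diag}(1,1,s,s)$ gives

$$
\mathrm{diag}\big(b_1^{-1},b_2^{-1},b^{-1},b^{-1}\big)\,\big[\epsilon\,\mathrm{diag}(1,1,0,0)+R\big],\qquad R=\begin{pmatrix}0&-T_L/s\\sbI&0\end{pmatrix}, \tag{16}
$$

where $\|R\|\le\sqrt{mb}/3$.

*The disc.* Here $|\epsilon|\le46m/9\le\frac{46}{72}\sqrt{mb}$, so the bracket in Eq. (16) has norm at most $\frac{70}{72}\sqrt{mb}$. Taking the second exterior power gives

$$
\gamma_1+\gamma_2<\ln(m/\beta)=\max\big(0,\ln(V/V_{c1})\big).
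$$

If $\gamma_1\ge0$, this and Eq. (10) give $\gamma_2<0$. If $\gamma_1<0$, then $\gamma_2<0$ as well. So the disc lies in $\Omega$, and Theorem 1 applies.

*The annulus.* Here $|\epsilon|\ge b-37m/9>0.93\,b$ and $\|R\|\le b/24$. For $k=1,2$, split a vector as $v=(v',v'')$ after its $k$th entry. On the cone $|v''|\le|v'|$ we have $|Rv|\le0.07\,|\epsilon||v'|$.

After one step, the ratio $|v''|/|v'|$ is at most $1.07\beta/(0.93\,b)$ for $k=1$, and at most $0.07/0.93$ for $k=2$. Both cones are strictly invariant, so $B$ is $1$- and $2$-dominated.

On the first cone, $|v'|$ is multiplied by at least $0.93|\epsilon|/\beta>1$, so $\gamma_1>0$. The bundle $W_2^-$ lies outside the second cone. There $|v''|$ is multiplied by at most $s<1$, so $\gamma_3<0$. Every energy in the annulus is therefore of type X, and Lemma 2 applies. ∎

### D. The upper critical potential

One might expect the last extended states to disappear at $V=2|b_2|$. This fails for non-commuting hopping, as a directly solvable ladder with singular $T_R$ shows.

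Take $t_R=u_R=w_R=t>0$, $t_L=u_L=0$ and $0<w_L\le t$. Then $2|b_2|=4t$, which is the upper critical potential at $w_L=0$. Put $\sigma=\sqrt{tw_L}/\sin\pi\alpha$. We claim that at least $cN$ states are extended whenever

$$
4t\le V<\sqrt{16t^2+8t\sigma}. \tag{17}
$$

For $\operatorname{Im}E>0$, set $\epsilon_n=E-V_n$ and $z_n=\psi_{n,A}+\psi_{n,B}$. Equation (1) is equivalent to $\psi_{n,B}=tz_{n-1}/\epsilon_n$ together with

$$
z_{n-1}=\rho(\theta_n)z_n,\qquad\rho(\theta_n)=\frac{\epsilon_n\epsilon_{n+1}-tw_L}{2t\,\epsilon_{n+1}} .
$$

Since $\operatorname{Im}\rho>0$, the functions $G_N=N^{-1}\sum_n\ln\rho(\theta_n)$ are holomorphic in $E$. They converge locally uniformly to $G=\int\ln\rho\,d\theta$, evaluated at frequency $\alpha$. The eigenvalue condition is $G_N\in2\pi i\mathbb Z/N$.

By Jensen's formula, $\operatorname{Re}G$ extends continuously to the real axis. At $E_*=\sqrt{V^2+\sigma^2}$, the numerator of $\rho$ equals

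$$
\big[V\cos(2\pi\theta+\pi\alpha)-E_*\cos\pi\alpha\big]^2 ,\qquad\text{with }|E_*\cos\pi\alpha|<V .
$$

Jensen's formula then gives

$$
\operatorname{Re}G(E_*)=\ln\frac{V^2}{4t(E_*+\sigma)}=\ln\frac{E_*-\sigma}{4t},
$$

which is negative under Eq. (17).

Since $\operatorname{Re}G\to+\infty$ at infinity, it vanishes at some point of the upper half-plane. By Rouché's theorem, for large $N$ the image under $G_N$ of a small disc around this point covers a fixed segment of the imaginary axis. That disc therefore contains at least $cN$ eigenvalues. The Fourier argument of Lemma 2, with $h=\ln|\rho|$, shows that their eigenstates are extended.

The upper transition thus moves by at least a constant times $\sqrt{w_L}$.

### E. Open boundaries

At the decoupled point $u_{L,R}=w_{L,R}=t_{L,R}$, both hopping matrices annihilate $(1,-1)^T$. The $N$ antisymmetric single-cell vectors are then eigenvectors under both PBC and open boundary conditions (OBC). The loss of localized states under OBC reported numerically at this point in Ref. [7] is therefore not a property of the exact eigenvectors.

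Away from decoupling, the correspondence can fail. Boundary-sensitive localized states have been observed numerically in other models [13], and Theorem 4 gives an exact example.

Let $t_L=u_L=0$, and order the sites of the open ladder as $B_1,(A_1,B_2),(A_2,B_3),\dots,A_N$. The Hamiltonian is block triangular. Its eigenvalues are $V_1$, $V_N$ and the roots of

$$
(E-V_n)(E-V_{n+1})=w_Lw_R,\qquad1\le n<N .
$$

All these roots satisfy $|E|\ge\sqrt{|w_Lw_R|}-V$.

Now take $t_R=1$, $u_R=w_R=0.999$, $w_L=0.0002$ and $V=0.004$. Equation (15) holds, and $V>V_{c1}=0.002$. The ring therefore has $N$ localized states with $|E|\le0.0052$. Under OBC, every eigenvalue except $V_1$ and $V_N$ has $|E|>0.01$. Opening the ring reduces the number of eigenvalues in the localized energy disc from $N$ to two.

## V. Implications for experiments in coupled waveguides

Reference [7] proposes realizing the ladder with two layers of waveguides. The equalities $u_L=w_L$ and $u_R=w_R$ cannot be met exactly in a fabricated array. Theorem 2 shows that the intermediate phase tolerates small uniform mismatches, including rung couplings and a detuning between the layers. In the regimes of Theorems 3 and 4, the first transition can be set by calibrating the rightward couplings alone. Site-dependent fabrication errors are not covered by our results.

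## VI. Conclusions

The half-localized phase of coupled QHN chains does not rely on decoupling. In the region $\gamma_2<0$, the transition occurs at exactly $2\min|\operatorname{spec}T_R|$, for any leftward hopping and any number of chains. On open sets of couplings, every eigenstate of a large ring is classified, and the localized fraction is exactly $k/M$. The upper critical potential, in contrast, moves with the leftward hopping.

We have not treated the critical point $V=V_{c1}$ itself or found a general formula for the upper transition. Our lower bound on the IPR of a localized state is $c/\ln^2N$. This fixes its fractal dimension at zero, but it is weaker than a size-independent bound.
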